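\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\case}[1]{\smallskip\noindent{\boldmath\textbf{#1:}}}

\title[Abelianity for special threefolds]{A simpler proof of the Abelianity Conjecture for special compact K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campana and Claudon showed that a special compact K\"ahler threefold has an almost abelian fundamental group. The core of their proof concerns orbifold surfaces. It uses the Log Minimal Model Program, the classification of klt surface singularities and the Calabi--Yau theorem for orbifolds. We replace these by an $L^2$ argument, a cyclic cover and a short count in the K3 lattice.
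\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a connected compact K\"ahler manifold. A \emph{fibration} is a dominant meromorphic map with connected general fibre. A group \emph{almost} has a property if a subgroup of finite index has it.

\begin{defi}[\cite{Ca04a}]\label{def:special}
The manifold $X$ is \textbf{special} if there is no $p>0$ and no rank-one coherent subsheaf $\mathcal L\subset\Omega^p_X$ such that, for some $m>0$, the sections of $\mathrm{Sym}^m\Omega^p_X$ lying generically in $\mathcal L^{\otimes m}$ define a map with $p$-dimensional image.
\end{defi}

Rationally connected manifolds and manifolds with $\kappa=0$ are special. The Abelianity Conjecture of \cite{Ca04a} predicts that the fundamental group of a special manifold is almost abelian. We give a new proof of its three-dimensional case.

\begin{thm}[Campana--Claudon \cite{CC14}]\label{main}
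Every special compact K\"ahler threefold has an almost abelian fundamental group.
\end{thm}

As in \cite{CC14}, we only assume that $X$ is \emph{classically special} (Definition \ref{def:classical}), which is a weaker condition.

The conjecture has recently been proved in all dimensions in the preprint \cite{OAI26}. That argument is considerably more elaborate: it needs a new theorem on the Dolbeault spectrum of infinite covers and a positivity theory for tensors with Hilbert space coefficients. We use nothing from it.

The difficult case in \cite{CC14} is that of an elliptic fibration over an orbifold surface $(S,\Delta)$. There one passes to a log minimal model and uniformises its singular points. One then solves a Monge--Amp\`ere equation on the resulting orbifold and applies orbifold versions of the theorems of Myers and Cheeger--Gromoll. Index-one covers can shorten the uniformisation, but they leave the other steps in place. We avoid all of these steps by means of three observations.
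\begin{enumerate}
\item Unless the group comes from a curve, H\"ormander's estimate on a cover of $(S,\Delta)$ shows that $K_S+\Delta$ is pseudo-effective. So the del Pezzo case never arises.
\item If $\kappa(K_S+\Delta)=0$, a root of the pluricanonical form leads directly to an abelian surface, or to a K3 surface with some $(-2)$-curves removed.
\item In the K3 case, if the group is infinite, Atiyah's $L^2$ index theorem makes an orbifold Euler number vanish. A count in the K3 lattice then produces finite covers until a torus is reached.
\end{enumerate}
We also work with almost polycyclic groups, which are stable under extensions, and pass to almost abelian groups only at the end. This removes the extension theorem used in \cite{CC14}, which rests on the mixed Hodge structure of the Mal\v cev completion. It also removes the need to know that specialness is preserved by \'etale covers.

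Step (1) adapts to orbifolds the method of Takayama's non-vanishing theorem \cite{Ta99}; see \cite{Ko95} for its background and \cite{TX17} for $L^2$ methods on log Fano pairs. The cover in (2) is the classical canonical cover. The statement obtained in (3) was conjectured by D.-Q.~Zhang, studied through lattices and the orbifold Euler number in \cite{KZ02,CKO03}, and proved in \cite{Ca04b} with Ricci-flat orbifold metrics. The use of Atiyah's theorem to control fundamental groups goes back to Gromov and to \cite{Ca95a}. We have not seen the metric-free proof of (3) elsewhere.

The case division in Section \ref{sec:red} is that of \cite{CC14}, and we claim no simplification of the earlier results on threefolds quoted there. In particular, when $X$ is projective with $\kappa(X)\le0$, both proofs depend on three-dimensional Mori theory and, for $\kappa(X)=0$, on Yau's theorem for manifolds.

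\section{Reduction to fibrations over curves and surfaces}\label{sec:red}

For a fibration $f:X\dashrightarrow Y$, let $N_f\subset\pi_1(X)$ be the image of the fundamental group of a general fibre of a smooth holomorphic model of $f$. It does not depend on the model. The class of almost polycyclic groups is closed under subgroups, quotients and extensions. The next two results hold in any dimension and are proved in Sections \ref{sec:surf} and \ref{sec:fib} respectively.

\begin{thm}\label{thm:fib}
Let $X$ be classically special, and let $f:X\dashrightarrow Y$ be a fibration onto a projective variety of dimension at most $2$. If $N_f$ is almost polycyclic, so is $\pi_1(X)$.
\end{thm}

\begin{thm}\label{thm:ab}
If $X$ is classically special and $\pi_1(X)$ is almost polycyclic, then $\pi_1(X)$ is almost abelian.
\end{thm}

To deduce Theorem \ref{main}, it suffices to show that $\pi_1(X)$ is almost polycyclic. Suppose first that $X$ is projective. Specialness excludes $\kappa(X)=3$.

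\case{$\kappa(X)=-\infty$} The threefold is uniruled \cite{Mi88,Mo88}. Its rational quotient has dimension at most $2$, and the general fibre is rationally connected, hence simply connected \cite{Ca92}. Apply Theorem \ref{thm:fib}.

\case{$\kappa(X)=0$} Here $\pi_1(X)$ is almost abelian by \cite[(4.17.3)]{Ko95} and \cite{NS95}.

\case{$\kappa(X)=1,2$} The general fibre of the Iitaka fibration is a surface with $\kappa=0$ or an elliptic curve, so its group is almost abelian. Apply Theorem \ref{thm:fib}.

\smallskip
If $X$ is not projective, its algebraic dimension $a(X)$ is at most $2$.

\case{$a(X)=1,2$} The general fibre of the algebraic reduction is a special curve or surface \cite[Th.~2.39]{Ca04a}, so its group is almost abelian \cite[Prop.~3.32]{Ca04a}. Apply Theorem \ref{thm:fib}.

\case{$a(X)=0$} If $q(X)=0$, then $\pi_1(X)$ is finite \cite[Cor.~5.7]{Ca95a}. Otherwise the Albanese map $\alpha:X\to A$ is a fibration onto a torus with $a(A)=0$. Its general fibre is a point or a curve of genus at most $1$ \cite[\S13, Th.~13.8]{Ue75}. Since $A$ contains no divisor, $\alpha$ is smooth outside a subset of $A$ of codimension at least $2$. By Lemma \ref{lem:quot} below, $\pi_1(X)/N_\alpha$ is a quotient of $\pi_1(A)$. Hence $\pi_1(X)$ is polycyclic. \qed

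\section{Orbifolds and orbifold bases}

\subsection{Orbifolds and their covers}\label{ss:orb}

An \emph{orbifold} $(Y,\Delta)$ consists of a compact complex manifold $Y$, a normal crossing divisor $D=\bigcup D_i$, and $\Delta=\sum(1-\frac1{m_i})D_i$ with integers $m_i\ge1$. Put $U=Y\setminus D$. The group $\pi_1(Y,\Delta)$ is the quotient of $\pi_1(U)$ by the relations $\gamma_i^{m_i}=1$, where $\gamma_i$ is a meridian of $D_i$. If $Y$ is a curve and $\deg(K_Y+\Delta)\le0$, this group is finite or crystallographic, hence almost abelian.

The \emph{charts} of $(Y,\Delta)$ are the local covers $z_i=w_i^{m_i}$, where the $z_i$ are coordinates defining the branches of $D$. Their canonical bundle is the pull-back of $K_Y+\Delta$. Sections, forms and metrics on the orbifold are invariant objects in the charts. An ample line bundle on $Y$ has a metric whose curvature is a K\"ahler form in the charts: add small multiples of cut-offs of $|w|^2$ to a positively curved weight.

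A quotient $\Gamma$ of $\pi_1(Y,\Delta)$ defines a connected Galois cover $M^\circ\to U$. It extends to a normal space $M\to Y$, which is locally the quotient of a chart by a finite group. We use these charts on $M$ too. The group $\Gamma$ acts properly on $M$, with quotient $Y$.

\subsection{The orbifold base of a fibration}

A \emph{good model} of a fibration is a bimeromorphically equivalent holomorphic map $f:X'\to Y'$ between compact K\"ahler manifolds which is smooth outside a normal crossing divisor $\bigcup D_i\subset Y'$. Let $m_i$ be the gcd of the multiplicities in $f^*D_i$ of the components that dominate $D_i$. Put $\Delta_f=\sum(1-\frac1{m_i})D_i$.

\begin{defi}\label{def:classical}
The manifold $X$ is \textbf{classically special} if every fibration of $X$ onto a projective variety of positive dimension has a good model for which $K_{Y'}+\Delta_f$ is not big.
\end{defi}

Special manifolds are classically special. Indeed, by \cite[Lemma 1.3]{Ca04a} there is a good model with a morphism $X'\to X$ contracting every divisor whose image in $Y'$ has codimension at least $2$. Let $p=\dim Y'$. A section of $m(K_{Y'}+\Delta_f)$ pulls back to a meromorphic section of $\mathrm{Sym}^m\Omega^p_{X'}$. This has no pole along a component of multiplicity $k$ dominating $D_i$, because $k-1\ge k(1-\frac1{m_i})$. It is therefore holomorphic on $X$. So if $K_{Y'}+\Delta_f$ were big, Definition \ref{def:special} would fail.

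\section{Fundamental groups in fibrations}\label{sec:fib}

\subsection{The quotient by the fibre group}

\begin{lem}\label{lem:quot}
Let $f:X\to Y$ be a holomorphic fibration of compact manifolds, smooth over a dense Zariski open set $U$. Then $N_f$ is normal, and $f$ induces a surjection $\pi_1(U)\to\pi_1(X)/N_f$. If $f$ is a good model, $\pi_1(X)/N_f$ is a quotient of $\pi_1(Y,\Delta_f)$.
\end{lem}

\begin{proof}
The first claims follow from the homotopy sequence of the bundle $f^{-1}(U)\to U$ and the surjectivity of $\pi_1(f^{-1}(U))\to\pi_1(X)$. Consider a component of $f^*D_i$ that dominates $D_i$ and has multiplicity $k$. The boundary of a small transverse disc is trivial in $\pi_1(X)$ and projects to a conjugate of $\gamma_i^k$. So the order of $\gamma_i$ in $\pi_1(X)/N_f$ divides every such $k$, and hence divides $m_i$.
\end{proof}

\begin{lem}\label{lem:curve}
Theorem \ref{thm:fib} holds when $\dim Y\le1$.
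\end{lem}

\begin{proof}
If $Y$ is a point, then $N_f=\pi_1(X)$. If $Y$ is a curve, then $\deg(K_Y+\Delta_f)\le0$ on a good model, so $\pi_1(X)/N_f$ is almost abelian by Lemma \ref{lem:quot}.
\end{proof}

\subsection{From polycyclic to abelian}

\begin{proof}[Proof of Theorem \ref{thm:ab}]
A polycyclic fundamental group of a compact K\"ahler manifold is almost nilpotent \cite{AN99}. So there is a finite \'etale Galois cover $X'\to X$, with group $H$, such that $G=\pi_1(X')$ is nilpotent and torsion free.

We claim that the Albanese map $\alpha:X'\to A$ is onto. Suppose not. The quotient of $\alpha(X')$ by the identity component of its stabiliser in $A$ is then a projective variety of general type and positive dimension \cite[Th.~10.9]{Ue75}. Stein factorisation gives an $H$-equivariant fibration $X'\to W$ with $W$ of general type.

Let $f:X_1\to Y_1$ be any good model of $X\to W/H$, and let $\pi:W_1\to Y_1$ be the normalisation of $Y_1$ in the function field of $W$. The map $f$ lifts to a map from an \'etale cover of $X_1$ to $W_1$. So the ramification index of $\pi$ over any prime divisor divides the multiplicity of each component of its pull-back under $f$ that dominates it. Hence $K_{W_1}\le\pi^*(K_{Y_1}+\Delta_f)$, and $K_{Y_1}+\Delta_f$ is big. This contradiction proves the claim.

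We conclude as in \cite{Ca95b}. Put $\Lambda=\pi_1(A)$ and let $P$ be the kernel of the surjection $G\to\Lambda$. Since $\alpha$ is onto and $X'$ is K\"ahler, $H^2(\Lambda,\QQ)=H^2(A,\QQ)$ injects into $H^2(X',\QQ)$, and hence into $H^2(G,\QQ)$. Moreover $H^1(\Lambda,\QQ)=H^1(G,\QQ)$. The exact sequence
$$H^1(\Lambda,\QQ)\to H^1(G,\QQ)\to\mathrm{Hom}(P,\QQ)^G\to H^2(\Lambda,\QQ)\to H^2(G,\QQ)$$
gives $\mathrm{Hom}(P,\QQ)^G=0$. As $G$ acts unipotently, $\mathrm{Hom}(P,\QQ)=0$. Since $P$ is finitely generated, nilpotent and torsion free, it is trivial. So $G=\Lambda$.
\end{proof}

\section{Orbifolds of dimension $2$}\label{sec:surf}

In this section $(S,\Delta)$ is an orbifold with $S$ a projective surface, and $K=K_S+\Delta$. We fix a quotient $\Gamma$ of $\pi_1(S,\Delta)$, and take $U$ and $M^\circ\subset M$ as in \S\ref{ss:orb}.

\subsection{Pseudo-effectivity of the canonical bundle}

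\begin{prop}\label{prop:psef}
Assume that, for a dense set of points $s\in S$, no compact curve of $M$ meets the fibre over $s$. Then $K$ is pseudo-effective.
\end{prop}

\begin{proof}
The assumption implies that $M$ is not compact. Fix an ample line bundle $A$ on $S$ with K\"ahler curvature form $\omega$ on the orbifold. The line bundles below are integral combinations of $A$ and $K$, with smooth metrics lifted from $(S,\Delta)$.

Let $\mathcal H(L)$ be the Hilbert space of $L^2$ holomorphic sections of $L$ on $M$. Finitely many charts cover $S$, so by the mean value inequality these sections are bounded and tend to $0$ at infinity. For a closed subspace $V\subset\mathcal H(L)$, put $B_V=\sum|s_j|^2$, where $(s_j)$ is an orthonormal basis of $V$. This sum converges locally uniformly and does not depend on the basis. In particular, $B_{\mathcal H(L)}$ is $\Gamma$-invariant.

We use the following standard extension principle.

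\smallskip\noindent
(E) \emph{Let $\varphi$ be a quasi-psh function on $M$, bounded above, with $i\Theta(L)+\ddb\varphi\ge c\,\omega$ for some $c>0$. Suppose that, in a chart centred at $y\in M$, the function $\varphi$ is locally bounded away from $y$ and $\varphi\le(k+2)\log|w|^2+O(1)$. Then every local section $s$ of $K+L$ at $y$ has the same $k$-jet as an element of $\mathcal H(K+L)$.}

\smallskip\noindent
To see this, let $\theta$ be a cut-off function equal to $1$ near $y$. The manifold $M^\circ$ carries a complete K\"ahler metric, because $U$ does. So the H\"ormander--Demailly estimate \cite[Th.~5.1]{De82} solves $\bar\partial u=\bar\partial(\theta s)$ on $M^\circ$ with $\int|u|^2e^{-\varphi}\omega^2<\infty$. The section $\theta s-u$ is holomorphic and $L^2$, so it extends to $M$. The pole of $\varphi$ forces the $k$-jet of $u$ at $y$ to vanish.

\smallskip\noindent\emph{Step 1: base loci are compact.}
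Given $y\in M$, apply (E) with $\varphi=2\theta\log|w|^2$ and $L=nA-K$ for $n\gg0$. We get an element of $\mathcal H(nA)$ that does not vanish at $y$. Its powers and its translates by $\Gamma$ are also $L^2$. Since $S$ is compact, we may replace $A$ by a multiple and assume that $\mathcal H(A)$ has no base point. The invariant function $B_{\mathcal H(A)}$ then lies between two positive constants.

If $V\subset\mathcal H(A)$ is closed of finite codimension, then $B_{\mathcal H(A)}-B_V$ is a finite sum of terms $|s_j|^2$, so it tends to $0$ at infinity. Hence the base locus of $V$ is compact.

\smallskip\noindent\emph{Step 2: if $L$ is big, so is $K+L$.}
Write $mL\sim2A+E$, with $m>0$ divisible enough and $E$ an effective divisor on $S$. Choose metrics compatible with this relation, and let $s_E$ be the section defining $E$. Pick a point $x\in M^\circ$, not above $E$, that lies on no compact curve. Let $V\subset\mathcal H(A)$ be the space of sections vanishing to order at least $3m$ at $x$. By Step 1, $x$ is isolated in the base locus of $V$. The function
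$$\varphi=\tfrac1m\left(\log B_V+\log|s_E|^2\right)$$
therefore satisfies the hypotheses of (E) at $x$, with $k=1$ and $c=\frac1m$. So $\mathcal H(K+L)$ generates $1$-jets at $x$.

It follows that the positive current $i\Theta(K+L)+\ddb\log B_{\mathcal H(K+L)}$ is a K\"ahler form near $x$. Being $\Gamma$-invariant, it descends to a closed positive current on $S$ in the class of $K+L$. A rational class containing a closed positive current that is a K\"ahler form on some open set is big \cite[Th.~1.2]{Bo02}.

\smallskip
By Step 2 and induction, $A+jK$ is big for every $j\ge0$. Dividing by $j$ and letting $j\to\infty$ proves the proposition.
\end{proof}

\subsection{Canonical dimension zero}

A \emph{normal K3 surface} is a surface obtained from a projective K3 surface by contracting a possibly empty ADE configuration of $(-2)$-curves. It is again projective \cite{Ar62}. The following result of \cite{Ca04b} receives a new proof in the Appendix.

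\begin{prop}\label{prop:K3}
If $Y$ is a normal K3 surface, then $\pi_1(Y_\reg)$ is almost abelian.
\end{prop}

\begin{prop}\label{prop:zero}
If $\kappa(S,K)=0$, then $\pi_1(S,\Delta)$ is almost abelian.
\end{prop}

\begin{proof}
Take a non-zero section $\sigma$ of $mK$, with $m$ divisible by all the $m_i$. Let $\Sigma$ be the union of its zero set and the singular points of $D$. In the charts over $S\setminus\Sigma$, the section $\sigma$ is a nowhere vanishing $m$-canonical form. Let $V\to S\setminus\Sigma$ be the connected finite cover defined by an $m$-th root $\eta$ of $\sigma$.

The monodromy of $\eta$ around a component $D_i\not\subset\Sigma$ has order exactly $m_i$. Thus $V$ is smooth and locally isomorphic to the charts, and $\eta$ is a $2$-form without zeros on $V$. Moreover, $\pi_1(V)$ maps onto a subgroup of finite index of $\pi_1(S,\Delta)$. It remains to show that $\pi_1(V)$ is almost abelian.

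Extend the cover to a morphism $\pi:S'\to S$, where $S'$ is smooth projective and $B=S'\setminus V$ is a divisor. Each component of $B$ is either $\pi$-exceptional or a component of $\pi^*\mathrm{div}(\sigma)$. Hence $\kappa(S',B)=0$.

Since the coefficients of $\Delta$ are less than $1$, we have $\int_S|\sigma|^{2/m}<\infty$. So $\eta$ is $L^2$, and therefore holomorphic on $S'$. Its zeros lie in $B$, which gives $\kappa(S')=0$ and $p_g(S')=1$. By the Enriques classification, the minimal model $\mu:S'\to Z$ is an abelian surface or a K3 surface. The curves contracted by $\mu$ are zeros of $\eta$, so they lie in $B$. Thus $V=Z\setminus\mu(B)$. Let $E$ be the union of the curves in $\mu(B)$. Then $\pi_1(V)=\pi_1(Z\setminus E)$. Also $\kappa(Z,E)=0$, because $\mu^*E$ is supported in $B$.

If $Z$ is abelian, this forces $E=\emptyset$, and $\pi_1(V)=\ZZ^4$. Let $Z$ be a K3 surface. Suppose that some non-zero integral combination $C$ of the components of $E$ has $C^2\ge0$. Replacing its coefficients by their absolute values does not decrease $C^2$, so we may take $C$ effective. Riemann--Roch then gives $h^0(C)\ge2$, contradicting $\kappa(Z,E)=0$. So $E$ is negative definite, hence an ADE configuration, and Proposition \ref{prop:K3} applies.
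\end{proof}

\subsection{End of the proof}

We need two more published results.

\emph{The $\Gamma$-reduction} (\cite[Th.~3.5]{Ca94}; \cite{Ko93} in the projective case). For any quotient $\Gamma$ of $\pi_1(X)$ there is a fibration $g:X\dashrightarrow W$ with two properties. First, $N_g$ has finite image in $\Gamma$. Second, $g$ contracts every irreducible subvariety through a very general point whose normalisation has a fundamental group with finite image in $\Gamma$.

\emph{Non-vanishing for surfaces} (\cite{Ft84}; see also \cite[Th.~5.1]{Fn12}). If $K_S+\Delta$ is pseudo-effective, then $\kappa(S,K_S+\Delta)\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:fib}]
By Lemma \ref{lem:curve}, we may assume that $f:X\to S$ is a good model over a surface and that $K=K_S+\Delta$ is not big, where $\Delta=\Delta_f$. By Lemma \ref{lem:quot}, the group $\Gamma=\pi_1(X)/N_f$ is a quotient of $\pi_1(S,\Delta)$.

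Let $g:X\dashrightarrow W$ be the $\Gamma$-reduction. The group $N_g$ is almost contained in $N_f$, so it is almost polycyclic. If $\dim W\le1$, we conclude by Lemma \ref{lem:curve}.

Assume now that $\dim W\ge2$. Let $x\in X$ be very general, and suppose that an irreducible compact curve of $M$ meets the fibre over $f(x)\in U$. Let $C\subset S$ be its image and $C^\circ$ the smooth locus of $C\cap U$. Compactness implies that $\pi_1(C^\circ)$ has finite image in $\Gamma$. The same then holds for the normalisation of the closure of $f^{-1}(C^\circ)$. This closure is a hypersurface through $x$, and $g$ must contract it. That is impossible, since $\dim W\ge2$.

Proposition \ref{prop:psef} therefore applies, and non-vanishing gives $\kappa(S,K)\in\{0,1\}$.

\case{$\kappa(S,K)=0$} The group $\Gamma$ is almost abelian by Proposition \ref{prop:zero}, so $\pi_1(X)$ is almost polycyclic.

\case{$\kappa(S,K)=1$} As $K$ is not big, the moving part of a suitable system $|mK|$ has square zero. It is therefore base point free and defines a fibration $h:S\to C$ onto a curve. A general fibre $F$ is transverse to $D$ and satisfies $\deg(K_F+\Delta|_F)=K\cdot F=0$. The image of $N_{h\circ f}$ in $\Gamma$ lies in that of $\pi_1(F,\Delta|_F)$, which is almost abelian. So $N_{h\circ f}$ is almost polycyclic, and Lemma \ref{lem:curve} applies to $h\circ f$.
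\end{proof}

\appendix

\section{Fundamental groups of normal K3 surfaces}

Let $Y$ be a normal K3 surface. A singular point $p$ has the form $\CC^2/G_p$ with $G_p\subset\mathrm{SL}_2(\CC)$ finite. Let $n_p$ be the rank of its root lattice and $d_p$ its discriminant. For the types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, the pair $(|G_p|,d_p)$ is respectively
$$(n+1,n+1),\quad(4n-8,4),\quad(24,3),\quad(48,2),\quad(120,1).$$
The orbifold Euler number of $Y$ is
$$e(Y)=24-\sum_p\Big(n_p+1-\frac1{|G_p|}\Big).$$

\subsection{Vanishing of the Euler number}

We use the $L^2$ index theorem \cite{At76}, in its version for proper actions \cite{Wa14}. Let a discrete group $G$ act properly, effectively and cocompactly on a Riemannian manifold $M$ by isometries. For an invariant operator of Dirac type, the integral over $M/G$ of the local index form equals the $G$-dimension of the $L^2$ kernel minus that of the $L^2$ cokernel. We only need that $G$-dimensions are non-negative, and that the zero space has $G$-dimension $0$.

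\begin{lem}\label{lem:euler}
If $\pi_1(Y_\reg)$ is infinite, then $Y_\reg$ is a Zariski open subset of a normal K3 surface $\widehat Y$ with $e(\widehat Y)=0$.
\end{lem}

\begin{proof}
Put $G=\pi_1(Y_\reg)$. Complete the universal cover of $Y_\reg$ to a normal surface over $Y$. Its singularities are quotients of $\CC^2$ by subgroups of the $G_p$. Its minimal resolution $M$ therefore carries a $G$-invariant holomorphic $2$-form $\Omega$ without zeros.

The action of $G$ on $M$ is proper and cocompact, and its stabilisers are finite subgroups of $\mathrm{SL}_2(\CC)$. So $\widehat Y=M/G$ has Du Val singularities and trivial canonical bundle, and it contains $Y_\reg$. Thus it is a normal K3 surface with the same minimal resolution as $Y$. Lift an orbifold K\"ahler form on $\widehat Y$ to a form $\omega$ on $M$. By the orbifold Gauss--Bonnet formula, $\int_{M/G}c_2=e(\widehat Y)$. Also $\int_{M/G}c_1^2=0$.

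Since $M$ is complete and has infinite volume, it has no non-zero $L^2$ harmonic function. Dividing by $\Omega$ shows that it has no non-zero $L^2$ holomorphic $2$-form either. So there are no $L^2$ harmonic forms of type $(0,0)$ or $(0,2)$. There are no self-dual $L^2$ harmonic $2$-forms, since these are the forms $u\omega+\eta+\bar\eta$ with $u$ an $L^2$ harmonic function and $\eta$ an $L^2$ holomorphic $2$-form.

The Dolbeault and signature operators thus both have non-positive $L^2$ index:
$$\int_{M/G}\frac{c_1^2+c_2}{12}=\frac{e(\widehat Y)}{12}\le0,\qquad
\int_{M/G}\frac{c_1^2-2c_2}{3}=-\frac{2\,e(\widehat Y)}3\le0.$$
Hence $e(\widehat Y)=0$.
\end{proof}

\subsection{A count in the K3 lattice}

\begin{lem}\label{lem:count}
If $e(Y)=0$, then $H_1(Y_\reg,\ZZ)\ne0$.
\end{lem}

\begin{proof}
Let $Z\to Y$ be the minimal resolution and $E$ its exceptional curve. Let $R\subset\Lambda=H^2(Z,\ZZ)$ be the lattice spanned by the components of $E$. The lattice $\Lambda$ is unimodular of signature $(3,19)$, so $t=22-\sum n_p$ is at least $3$. By duality,
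$$H_1(Y_\reg,\ZZ)=H^3(Z,E;\ZZ)=\mathrm{coker}(\Lambda\to R^*).$$
Suppose that this group vanishes. Then $R$ is a direct summand of $\Lambda$, and $R^*/R$ is a quotient of $\Lambda/R\simeq\ZZ^t$. But $R^*/R$ is a direct sum of groups of orders $d_p$. So each prime divides at most $t$ of the $d_p$.

Let $a_p=1$ if $2\mid d_p$ and $a_p=0$ otherwise. Define $b_p$ in the same way with the prime $3$. Then $a=\sum a_p$ and $b=\sum b_p$ are at most $t$. Put
$$w_p=6n_p+9a_p+8b_p-30\Big(1-\frac1{|G_p|}\Big).$$
Its values are
$$\begin{array}{c|cccccccc}
\text{type}&A_1,A_2,A_4&A_3&D_4&A_6&D_5&E_6&D_6&A_5\\ \hline
w_p&0&9/2&27/4&72/7&23/2&61/4&135/8&22
\end{array}$$
for $n_p\le6$. For $n_p=7$ the discriminant is even, so $w_p>21$. For $n_p\ge8$ we have $w_p>18$.

The equation $e(Y)=0$ says that $\sum(1-1/|G_p|)=t+2$. Therefore
$$0\le\sum_pw_p=72-36t+9a+8b\le72-19t.$$
This forces $t=3$. Then $\sum w_p=9a+8b-36$ with $a,b\le3$, so the sum is $6$, $7$ or $15$.

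The non-zero values of $w_p$ not exceeding $15$ are $\frac92$, $\frac{27}4$, $\frac{72}7$ and $\frac{23}2$. The sums of two or more of them, with repetitions allowed, that do not exceed $15$ are $9$, $\frac{45}4$, $\frac{27}2$ and $\frac{207}{14}$. None of these numbers is $6$, $7$ or $15$, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:K3}}

Let $G=\pi_1(Y_\reg)$, and let $G_\infty$ be the intersection of its subgroups of finite index. The images $I_p\subset G$ of the groups $G_p$ are finite, and there are finitely many of them. So some normal subgroup $G'$ of finite index satisfies $G'\cap I_p\subset G_\infty$ for all $p$.

The corresponding finite cover $Y'\to Y$ has Du Val singularities and trivial canonical bundle, and $\pi_1(Y'_\reg)=G'$. Its minimal resolution $Z'$ is an abelian surface or a K3 surface. In the first case $Y'=Z'$ and $G'\simeq\ZZ^4$.

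In the second case $Z'$ is simply connected, so $G'$ is normally generated by the meridians of the exceptional curves. These lie in conjugates of the groups $G'\cap I_p$, and hence in $G_\infty$. Thus $G'=G_\infty$ has no non-trivial finite quotient, and $H_1(Y'_\reg,\ZZ)=0$.

If $G'$ were infinite, Lemma \ref{lem:euler} would give a normal K3 surface $\widehat Y\supset Y'_\reg$ with $e(\widehat Y)=0$. The group $H_1(\widehat Y_\reg,\ZZ)$ is a quotient of $H_1(Y'_\reg,\ZZ)=0$, which contradicts Lemma \ref{lem:count}. So $G'$ is finite, and so is $G$. \qed

\end{document}
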